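\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathrm f}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title[Unitarily invariant models with arbitrary spikes]{Optimal location of the eigenvalues of unitarily invariant models with arbitrary spikes}
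\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate every eigenvalue of a selfadjoint polynomial in independent $N\times N$ Haar unitaries and bounded deterministic matrices. The $k$th eigenvalue lies within $O(N^{-1/2})$ of the $k$th quantile of the corresponding free model, with Gaussian tails and with no assumption on the spectra. The $\infty$-Wasserstein distance between the two spectral distributions is therefore $O(\sqrt{\log N/N})$. Both rates are attained by $A+U^*BU$. For this model we deduce a description of the outliers and their eigenvectors by free subordination, with no restriction on the number or the spacing of the spikes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $A_N,B_N$ be deterministic Hermitian matrices whose eigenvalue distributions converge to compactly supported measures $\mu,\nu$, and let $U_N$ be Haar distributed on $\mathrm U(N)$. By Voiculescu's theorem \cite{V91}, the eigenvalue distribution of $X_N=A_N+U_N^*B_NU_N$ converges to $\mu\boxplus\nu$. This leaves open the position of any single eigenvalue. Collins and Male \cite{CM} proved that $X_N$ has no outliers when $A_N$ and $B_N$ have none. Belinschi, Bercovici, Capitaine and F\'evrier allowed spikes in both matrices, extending the finite rank results of \cite{BGN}. Their answer involves the subordination functions $\omega_1,\omega_2$ of $\mu\boxplus\nu$.

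\begin{thm}[{\cite[Theorem 2.1]{BBCF}}]\label{old}
Suppose that $A_N$ has finitely many fixed eigenvalues $\theta_i\notin\supp\mu$, that $B_N$ has finitely many fixed eigenvalues $\tau_j\notin\supp\nu$, and that all other eigenvalues approach the respective supports uniformly. Let $\rho\notin\supp(\mu\boxplus\nu)$, and set $k=\#\{i:\theta_i=\omega_1(\rho)\}$, $\ell=\#\{j:\tau_j=\omega_2(\rho)\}$. Almost surely, exactly $k+\ell$ eigenvalues of $X_N$ converge to $\rho$. If $\ell=0$, the squared projection of each of their unit eigenvectors onto $\ker(A_N-\omega_1(\rho))$ tends to $1/\omega_1'(\rho)$.
\end{thm}

The same paper treats two multiplicative models. Polynomials with finitely many spikes are treated in \cite{BBC}, and perturbations of rank $o(N)$, for which one limit is a point mass, in \cite{Huang}. Under regularity assumptions on $\mu$ and $\nu$, local laws give precise estimates for individual eigenvalues \cite{BES,DJ}. Exact eigenvalue counts between spectral gaps go back to \cite{BS,HST}.

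For arbitrary deterministic matrices, the closest result is due to Parraud \cite[Corollary 1.2]{Par}. Given $\alpha<1/2$, the spectrum of a polynomial in Haar unitaries and deterministic matrices is eventually contained in the $N^{-\alpha}$-neighbourhood of the spectrum of its free counterpart. When there are no deterministic $N\times N$ matrices, Chen, Garza-Vargas and van Handel \cite{CGV} bound the norm from above with error $(\log N/N)^{1/2}\log\log N$. For Gaussian pencils, the two-sided bounds of \cite{BCSH} are of order $N^{-1/4}$ up to logarithms, and \cite{CY} gives one-sided edge bounds of order $N^{-1/2}$ for positive coefficients.

We answer the following questions.
\begin{itemize}
\item Where is the $k$th eigenvalue, if nothing is assumed about the spectra of the deterministic matrices, and what is the best possible error?
\item What becomes of Theorem \ref{old} when the spikes move, accumulate and grow in number?
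\end{itemize}
Theorem \ref{main} matches each eigenvalue with its own quantile of the free model. The error is $O(N^{-1/2})$, without a power or logarithmic loss, and this is optimal. Outliers, critical spikes, edges and cusps are covered by one statement. Theorem \ref{spikes} answers the second question.

\subsection{Heuristics}
The main step is to show that the expected \emph{unnormalized} trace of a resolvent, at distance $\eta$ from the real line, differs from its free value by $O(1/(N\eta^3))$. The eigenvalue count, smoothed at scale $\eps$, then has expected error $O(1/(N\eps^2))$. This is less than one eigenvalue as soon as $\eps$ is a large multiple of $N^{-1/2}$.

To prove the estimate, we deform a determinant until it no longer depends on the unitaries. The deformation has finitely many parameters, fixed by a subordination equation. With these parameters frozen, the derivative of the log-determinant is the divergence of a vector field on the unitary group. A full divergence has mean zero, so only the variation of the parameters contributes. That contribution is the trace of a linear map of bounded rank, and a Cauchy estimate controls its norm. No stability analysis of the subordination equation is needed.

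Interpolation between random matrices and free variables, and comparison with matrices of larger size, are taken from \cite{CGP,Par}. Linearization comes from \cite{HT,And}, and the fixed point approach to subordination from \cite{BB,HRS}. The passage to an indefinite metric is a form of the classical Potapov--Ginzburg transform \cite{AI}.

Section 2 states the results. Section 3 concerns gaps of free convolutions, Section 4 establishes the resolvent estimate, and Section 5 contains the proofs of the main results.

\section{Notation and statements of the main results}

The eigenvalues of a Hermitian matrix $X$ are $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$, its eigenvalue distribution is $\mu_X$, and its spectral projections are $\mathbf 1_I(X)$. We write $G_\mu(z)=\int(z-t)^{-1}d\mu(t)$. The distance $W_\infty$ between two probability measures is the least $\delta$ for which they can be coupled within distance $\delta$ almost surely.

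Let $U_1,\dots,U_d\in\mathrm U(N)$ be independent and Haar distributed. Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space containing $M_N(\C)$ and Haar unitaries $u_1,\dots,u_d$, all $*$-free. A superscript $\f$ indicates that each $U_j$ has been replaced by $u_j$. On $M_n(\C)\otimes\mathcal A$ we use the trace $\Tr=\Tr_n\otimes N\tau$, which extends the usual trace of matrices. For selfadjoint $Y$, set
\[
n_+(Y)=\Tr\mathbf 1_{(0,\infty)}(Y),\qquad n_-(Y)=n_+(-Y).
\]

\subsection{Polynomial models}
A \emph{model of type} $(n,L)$ is a matrix $X=Q+Q^*$, where $Q$ is a sum of words
\[
a_0V_1a_1\cdots V_\ell a_\ell,\qquad \ell\ge1,
\]
with the following properties:
\begin{itemize}
\item each $V_i$ is one of the matrices $I_n\otimes U_j^{\pm1}$;
\item each $a_i\in M_n(\C)\otimes M_N(\C)$ is a deterministic contraction;
\item the lengths $\ell$ of the words add up to at most $L$.
\end{itemize}
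Constant terms are included because $U_1U_1^*=1$. Up to scaling, every selfadjoint matrix polynomial in Haar unitaries and bounded deterministic matrices has this form. The distribution of $X^\f$ is denoted $\mu_{X^\f}$, and its quantiles are
\[
\gamma(s)=\inf\{E\in\R:n_+(X^\f-E)\le s\},\qquad 0<s<nN.
\]

\begin{thm}\label{main}
There is a constant $C=C(n,L)$ such that every model of type $(n,L)$ satisfies, for all $N\ge2$, $1\le k\le nN$ and $t\ge0$,
\begin{gather}
\PP\Big(\sup_{k-1<s<k}|\lambda_k(X)-\gamma(s)|>\frac{C(1+t)}{\sqrt N}\Big)\le2e^{-t^2},\label{one}\\
\PP\Big(W_\infty(\mu_X,\mu_{X^\f})>\frac{C(\sqrt{\log N}+t)}{\sqrt N}\Big)\le2e^{-t^2}.\label{all}
\end{gather}
\end{thm}

\begin{rem}\label{exact}
Taking $k=1$ and $k=nN$ gives $\E\big|\|X\|-\|X^\f\|\big|\le C/\sqrt N$. The Hausdorff distance between the two spectra is at most $W_\infty(\mu_X,\mu_{X^\f})$. If the distance from $E$ to the spectrum of $X^\f$ exceeds $W_\infty(\mu_X,\mu_{X^\f})$, then $n_+(X-E)=n_+(X^\f-E)$ exactly.
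\end{rem}

\subsection{Additive and multiplicative perturbations}
For the three models of \cite{BBCF}, the result takes the following form. Here $C_0$ is a universal constant.

\begin{cor}\label{three}
Let $A,B\in M_N(\C)$, and let $U$ be Haar distributed.
\begin{enumerate}
\item If $A,B$ are Hermitian and $X=A+U^*BU$, then \eqref{one} and \eqref{all} hold with $\mu_{X^\f}=\mu_A\boxplus\mu_B$ and $C=C_0\min\{\|A\|,\|B\|\}$.
\item If $A,B\ge0$ and $X=A^{1/2}U^*BUA^{1/2}$, they hold with $\mu_{X^\f}=\mu_A\boxtimes\mu_B$ and $C=C_0\|A\|\|B\|$.
\item If $A,B$ are unitary and $X=AU^*BU$, then \eqref{all} holds on the unit circle with $\mu_{X^\f}=\mu_A\boxtimes\mu_B$ and $C=C_0$.
\end{enumerate}
\end{cor}

Neither rate can be improved, whatever the centering.

\begin{prop}\label{sharp}
There are $c>0$ and, for even $N$, Hermitian matrices $A,B$ of norm at most $2$ with the following property. For $X=A+U^*BU$ and any deterministic numbers $\gamma_k^{(N)}$,
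\[
\liminf_N\PP\big(|\lambda_1(X)-\gamma_1^{(N)}|\ge cN^{-1/2}\big)>0,
\]
and $\max_k|\lambda_k(X)-\gamma_k^{(N)}|\ge c\sqrt{\log N/N}$ with probability tending to one.
\end{prop}

\subsection{Outliers generated by arbitrary spikes}
Let $A_N,B_N$ be Hermitian matrices with uniformly bounded norms such that $\mu_{A_N}\to\mu$ and $\mu_{B_N}\to\nu$ weakly. Nothing else is assumed. Set $X_N=A_N+U_N^*B_NU_N$, $K=\supp(\mu\boxplus\nu)$ and $G=G_{\mu\boxplus\nu}$. The function $G$ has at most one zero in each component of $\R\setminus K$. For $E\in\R\setminus K$ with $G(E)\ne0$, define
\[
\mathcal N_N(E)=n_+(A_N-\omega_1(E))+n_+(B_N-\omega_2(E))-N\mathbf 1_{\{G(E)<0\}}.
\]

\begin{thm}\label{spikes}
Each of the following statements holds almost surely.
\begin{enumerate}
\item Given such a point $E$ and $\eps>0$, we have for large $N$
\[
n_+(X_N-E-\eps)\le\mathcal N_N(E)\le n_+(X_N-E+\eps).
\]
\item Given $f\in C_c(\R\setminus K)$, set $f_j(a)=\sum_{\rho\notin K:\,\omega_j(\rho)=a}f(\rho)/\omega_j'(\rho)$. For deterministic projections $P_N$ of rank $o(N)$,
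\[
\|P_N(f(X_N)-f_1(A_N))P_N\|\to0,\qquad
\|P_N(U_Nf(X_N)U_N^*-f_2(B_N))P_N\|\to0.
\]
\item Given $\rho\in\R\setminus K$ and a sufficiently small $\eps>0$, set $I=(\rho-\eps,\rho+\eps]$, $P_N=\mathbf 1_{\omega_1(I)}(A_N)$ and $Q_N=\mathbf 1_{\omega_2(I)}(B_N)$. Along any sequence or subsequence of unit vectors $\xi_N$ such that $\|(X_N-\rho)\xi_N\|\to0$,
\[
\omega_1'(\rho)\|P_N\xi_N\|^2+\omega_2'(\rho)\|Q_NU_N\xi_N\|^2\to1.
\]
If $\omega_j$ has a pole at $\rho$, the $j$th term is omitted.
\end{enumerate}
\end{thm}

Under the hypotheses of Theorem \ref{old}, $\mathcal N_N$ drops by $k+\ell$ across $\rho$, so part (1) recovers the outliers and their multiplicities. Parts (2) and (3) extend the eigenvector statements of \cite[Theorem 2.1]{BBCF}. Part (3) also covers outliers generated by both matrices at once.

\section{Free convolutions}

\subsection{Analytic subordination}
Let $\mu,\nu$ be compactly supported, $G=G_{\mu\boxplus\nu}$ and $h_\mu(w)=1/G_\mu(w)-w$. We use the following facts from \cite{Biane,BB} and \cite[Lemma 3.1]{BBCF}. For $z\in\C^+$, the pair $(\omega_1(z),\omega_2(z))$ is the only solution in $\C^+\times\C^+$ of
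\begin{equation}\label{system}
w_1=z+h_\nu(w_2),\qquad w_2=z+h_\mu(w_1).
\end{equation}
The functions $\omega_j$ are analytic, $\omega_j(iy)/iy\to1$ as $y\to\infty$, and
\[
G=G_\mu\circ\omega_1=G_\nu\circ\omega_2=1/(\omega_1+\omega_2-z).
\]
They continue meromorphically across $\R\setminus\supp(\mu\boxplus\nu)$. There they are real, have positive derivative away from their poles, and avoid $\supp\mu$ and $\supp\nu$ respectively. Their poles are zeros of $G$, and at each such zero exactly one of them has a pole. (If $\mu=\delta_a$, these facts follow from $\omega_2(z)=z-a$.) For free $a,b$ with distributions $\mu,\nu$, the conditional expectation of $(z-a-b)^{-1}$ onto $W^*(a)$ is $(\omega_1(z)-a)^{-1}$.

Write $\omega_j^N$ for the subordination functions of $\mu_{A_N}\boxplus\mu_{B_N}$. Uniqueness in \eqref{system} and a normal family argument give $\omega_j^N\to\omega_j$ on $\C^+$.

\subsection{Gaps and their masses}

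\begin{lem}\label{gap}
In the setting of Theorem \ref{spikes}, let $E\notin K$ and $G(E)\ne0$. Suppose that the spectra of $A_N$ and $B_N$ stay at distance at least $\delta>0$ from $\omega_1(E)$ and $\omega_2(E)$, respectively. Then, for large $N$, the measure $\mu_{A_N}\boxplus\mu_{B_N}$ vanishes on a fixed neighbourhood of $E$ and gives $(E,\infty)$ the mass $\mathcal N_N(E)/N$.
\end{lem}

\begin{proof}
The functions $h_{\mu_{A_N}}$ and $h_{\mu_{B_N}}$ converge uniformly to $h_\mu$ and $h_\nu$ near $\omega_1(E)$ and $\omega_2(E)$. Differentiating \eqref{system} at $E$ gives
\[
\big(1-h_\mu'(\omega_1)h_\nu'(\omega_2)\big)\omega_1'=(1/G_\nu)'(\omega_2)>0,
\]
so the Jacobian of the system is invertible. By the implicit function theorem, for large $N$ the system for $(\mu_{A_N},\mu_{B_N})$ has a locally unique analytic solution on a fixed disc centered at $E$. This solution converges uniformly to $(\omega_1,\omega_2)$ and is real for real $z$. It lies in $\C^+\times\C^+$ on some open subset of the upper half-disc, so it continues $(\omega_1^N,\omega_2^N)$. Thus $G_{\mu_{A_N}}\circ\omega_1^N$ is analytic and real near $E$, which proves the first assertion.

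For $z\in\C^+$, with principal logarithms,
\begin{align*}
\int\log(z-t)\,d(\mu_{A_N}\boxplus\mu_{B_N})(t)
&=\int\log(\omega_1^N-t)\,d\mu_{A_N}(t)+\int\log(\omega_2^N-t)\,d\mu_{B_N}(t)\\
&\quad-\log(\omega_1^N+\omega_2^N-z).
\end{align*}
Indeed, both sides have the same derivative and equal $\log z+o(1)$ at $i\infty$. Take imaginary parts and let $z\to E$. Since $\omega_j^N(E)\to\omega_j(E)$, the second assertion follows.
\end{proof}

\section{Preliminary results}

\subsection{Concentration and inertia}
Let $F:\mathrm U(N)^d\to\R$ be $\ell$-Lipschitz for the Hilbert--Schmidt metric. By \cite[Corollary 17]{MM}, there is a universal $c>0$ such that
\begin{equation}\label{conc}
\PP\big(|F-\E F|\ge\ell t/\sqrt N\big)\le2e^{-ct^2}.
\end{equation}
In particular, every median $\med F$ is within $C\ell/\sqrt N$ of $\E F$. If $F$ vanishes with probability at least $1/2$, then $(\E F)^2\le2\operatorname{Var}F$, and so $\E F^2\le C\ell^2/N$.

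Suppose that $T_N(U_N)$ is matrix valued with bounded Hilbert--Schmidt Lipschitz constant, and that $P_N,Q_N$ are deterministic projections of rank $o(N)$. Then
\begin{equation}\label{net}
\|Q_N(T_N-\E T_N)P_N\|\to0\quad\text{almost surely}.
\end{equation}
This follows from \eqref{conc} and the Borel--Cantelli lemma, because the unit spheres of the two ranges have $\frac14$-nets of cardinality $e^{o(N)}$.

Sylvester's law $n_\pm(g^*Yg)=n_\pm(Y)$, for invertible $g$, holds in $M_n(\C)\otimes\mathcal A$ as it does for matrices. To see this, let $e=\mathbf 1_{(0,\infty)}(g^*Yg)$. The range projection of $ge$ has the same trace as $e$ and meets $\mathbf 1_{(-\infty,0]}(Y)$ trivially. Hence $n_+(g^*Yg)\le n_+(Y)$, and the reverse inequality follows by using $g^{-1}$.

\subsection{The resolvent estimate}
Fix positive integers $m_1,\dots,m_d$ with sum $m$, and set
\[
\bU=\bigoplus_jI_{m_j}\otimes U_j,\qquad S=\begin{bmatrix}0&\bU\\\bU^*&0\end{bmatrix}.
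\]

\begin{prop}\label{key}
Let $Z=[Z_{ab}]_{a,b=1}^2$ and $D=D_1\oplus D_2$ be deterministic matrices of the same size as $S$. If $\Im Z\ge\eta>0$, then
\[
\big|\E\Tr D(Z-S)^{-1}-\Tr D(Z-S^\f)^{-1}\big|\le\frac{10^4m^3(1+\|Z\|^2)^2\|D\|}{N\eta^3}.
\]
\end{prop}

The proof occupies the next three subsections.

\subsection{A fixed point for indefinite contractions}
Let $\cV=\C^2\otimes\C^m=\bigoplus_j\cV_j$, where $\cV_j=\C^2\otimes\C^{m_j}$. On $\cV$ and on $\cV\otimes\C^N$, consider the Hermitian form
\[
[v,w]=\langle Jv,w\rangle,\qquad J=\begin{bmatrix}0&-i\\i&0\end{bmatrix},\qquad[v]:=[v,v].
\]
Its signature on $\cV_j$ is $(m_j,m_j)$. The algebras
\[
\cB=\bigoplus_j\operatorname{End}(\cV_j),\qquad\cD=\bigoplus_jI_{\cV_j}\otimes M_N(\C)
\]
act on $\cV\otimes\C^N$ and commute with each other. For an operator $T$ on this space with diagonal blocks $T_{jj}$, define
\[
\pi_\cB(T)=\bigoplus_j(\mathrm{id}\otimes\tfrac1N\Tr_N)(T_{jj}),\qquad
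\pi_\cD(T)=\bigoplus_jI_{\cV_j}\otimes(\Tr_{\cV_j}\otimes\,\mathrm{id})(T_{jj}).
\]
The map $\pi_\cB$ is a conditional expectation. For $b\in\cB$ we have $\pi_\cD(bT)=\pi_\cD(Tb)$ and $\Tr(bT)=N\Tr_\cV(b\pi_\cB(T))$. For $0<\kappa\le1$, let
\[
\cM_\kappa=\{M\in\operatorname{End}(\cV\otimes\C^N):J-M^*JM\ge\kappa(1+M^*M)\}.
\]
This set is invariant under left multiplication by the unitaries of $\cD$, and $\bigcup_\kappa\cM_\kappa$ is open.

A \emph{splitting} is a decomposition $\cV=\cV_+\oplus\cV_-$, not necessarily orthogonal, whose idempotents $P_\pm$ belong to $\cB$ and for which $\pm[v]>0$ on $\cV_\pm\setminus\{0\}$. It is \emph{$\kappa$-definite} if $\pm[v]\ge\kappa\|v\|^2$ on $\cV_\pm$. Writing $\cV_\pm$ as graphs over the eigenspaces of $J$ identifies the set of splittings with the open unit ball of $\bigoplus_j(M_{m_j}(\C)\oplus M_{m_j}(\C))$. The $\kappa$-definite splittings form the closed ball of radius $\sqrt{(1-\kappa)/(1+\kappa)}$.

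Given a splitting and $0<r<1$, define a Hilbert norm and an operator by
\[
|v|^2=[P_+v]-[P_-v],\qquad\Theta=rP_++r^{-1}P_-.
\]
The cross terms cancel in $[v]-[\Theta v]$, leaving $(1-r^2)(|P_+v|^2+r^{-2}|P_-v|^2)$. Thus, for $M\in\cM_\kappa$,
\begin{align}
[x]-[\Theta Mx]&\ge\kappa\|x\|^2+(1-r^2)|P_+Mx|^2,\label{dis1}\\
[x]-[M\Theta x]&\ge\kappa\|M\Theta x\|^2+(1-r^2)r^{-2}|P_-x|^2.\label{dis2}
\end{align}
By \eqref{dis1}, $1-\Theta M$ is invertible. Set
\[
R=(1-\Theta M)^{-1},\quad\widetilde R=(1-M\Theta)^{-1}=\Theta^{-1}R\Theta,\quad H=\pi_\cB(R),\quad\widetilde H=\Theta^{-1}H\Theta.
\]

\begin{lem}\label{fixed}
For $M\in\cM_\kappa$ and $0<r<1$, there is a unique splitting such that $\cV_+$ and $\cV_-$ are the spectral subspaces of $H$ for $\Re\lambda>\frac12$ and $\Re\lambda<\frac12$. It is $\kappa$-definite, and it depends holomorphically on $M$ and smoothly on $(M,r)$. The operator $\alpha\in\cB$ equal to $H^{-1}$ on $\cV_+$ and to $(1-H)^{-1}$ on $\cV_-$ satisfies $|\alpha v|\le2|v|$.
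\end{lem}

\begin{proof}
Start with any splitting. Substituting $x=Ry$ in \eqref{dis1} and $x=\widetilde Ry$ in \eqref{dis2} gives
\[
R^*J+JR-J\ge\kappa R^*R,\qquad\widetilde R^*J+J\widetilde R-J\ge\kappa(\widetilde R-1)^*(\widetilde R-1).
\]
Apply $\pi_\cB$ and use $\pi_\cB(T^*T)\ge\pi_\cB(T)^*\pi_\cB(T)$. For $y\in\cV$ we obtain
\begin{equation}\label{H}
[Hy]-[(H-1)y]\ge\kappa\|Hy\|^2,\qquad[\widetilde Hy]-[(\widetilde H-1)y]\ge\kappa\|(\widetilde H-1)y\|^2.
\end{equation}
The first inequality excludes eigenvalues of $H$ with real part $\frac12$. Let $\mathcal F_\pm$ be the two spectral subspaces of $H$.

On $\mathcal F_+$, the operator $\phi_+=1-H^{-1}$ has spectral radius less than one, and \eqref{H} reads $[v]-[\phi_+v]\ge\kappa\|v\|^2$. Summing along the orbit of $v$ gives $[v]\ge\kappa\|v\|^2$. On $\Theta^{-1}\mathcal F_-$, which is a spectral subspace of $\widetilde H$, the operator $\phi_-=1-(1-\widetilde H)^{-1}$ has spectral radius less than one, and $[\phi_-v]-[v]\ge\kappa\|v\|^2$. Summing gives $-[v]\ge\kappa\|v\|^2$.

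Both subspaces decompose along the $\cV_j$, and their dimensions in $\cV_j$ add up to $2m_j$. Hence $(\mathcal F_+,\Theta^{-1}\mathcal F_-)$ is a $\kappa$-definite splitting. We have defined a holomorphic map of the unit ball into a smaller concentric ball. By the Earle--Hamilton theorem \cite{EH}, such a map is a strict contraction for the Carath\'eodory metric and has a unique fixed point. Its derivative there has spectral radius less than one, so the implicit function theorem gives the asserted regularity.

Since $\Theta\cV_-=\cV_-$, the fixed point condition says exactly that $\mathcal F_\pm=\cV_\pm$. In that case $\widetilde H=H$, and the inequalities above show that $\phi_\pm$ are contractions for $|\cdot|$. Finally, $\alpha=1-(\phi_+\oplus\phi_-)$.
\end{proof}

In the next lemma the splitting need not be the one attached to $M$.

\begin{lem}\label{field}
Let $M\in\cM_\kappa$ and consider any $\kappa$-definite splitting. If $\alpha\in\cB$ commutes with $P_\pm$ and $|\alpha v|\le2|v|$ for all $v$, then
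\[
\|\pi_\cD(\alpha(R-P_+))\|\le\frac{4mr}{\kappa\sqrt{1-r^2}}.
\]
\end{lem}

\begin{proof}
We have $P_+(R-1)P_+=rP_+MRP_+$ and $P_-RP_-=P_-\widetilde RP_-$. The trace property of $\pi_\cD$ therefore gives
\begin{equation}\label{split}
\pi_\cD(\alpha(R-P_+))=r\,\pi_\cD(\alpha P_+MRP_+)+\pi_\cD(\alpha P_-\widetilde RP_-).
\end{equation}
Let $y\in\cV_+\otimes\C^N$ with $|y|=1$, so that $\|y\|^2\le1/\kappa$. For $x=Ry$, the left side of \eqref{dis1} is $2\Re[x,y]-[y]\le2\|x\|\|y\|$. Hence
\[
(1-r^2)|P_+MRy|^2\le2\|x\|\|y\|-\kappa\|x\|^2\le\kappa^{-2}.
\]
Now let $y\in\cV_-\otimes\C^N$ with $|y|=1$. For $x=\widetilde Ry$ we have $M\Theta x=x-y$, and the left side of \eqref{dis2} is $2\Re[x-y,y]+[y]\le2\|x-y\|\|y\|$. In the same way,
\[
(1-r^2)r^{-2}|P_-\widetilde Ry|^2\le\kappa^{-2}.
\]
Compute the partial traces in \eqref{split} using $|\cdot|$-orthonormal bases of $\cV_\pm\cap\cV_j$. In block $j$ this gives a sum of $2m_j$ matrices of size $N$, each of norm at most $2r/(\kappa\sqrt{1-r^2})$.
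\end{proof}

\subsection{Interpolation}
Using the splitting of Lemma \ref{fixed}, define the nonvanishing function
\[
\Phi_r(M)=r^{mN}\det(1-\Theta M).
\]
Only derivatives of $\log\Phi_r$ will occur, so no branch has to be chosen. A variation $\dot\Theta$ changes $\log\det(1-\Theta M)$ by $-N\Tr_\cV(\dot\Theta\,\Theta^{-1}(H-1))$. If this variation comes from a change of the splitting, then $P_\pm\dot\Theta P_\pm=0$. Since $H$ commutes with $P_\pm$, the trace then vanishes. We may therefore differentiate $\Phi_r$ with the splitting held fixed. Using $\Tr_\cV P_-=m$, we find
\begin{equation}\label{dr}
\partial_r\log\Phi_r(M)=-\frac Nr\Tr_\cV\big(P_+(H-1)-P_-H\big)=-\frac Nr\Tr_\cV\big(\alpha H(H-1)\big).
\end{equation}
Similarly, for $W=\bigoplus_jI_{\cV_j}\otimes W_j\in\cD$,
\begin{equation}\label{dW}
\partial_t\log\Phi_r(e^{tW}M)\big|_{t=0}=\sum_jm_j\Tr W_j-\Tr W(R-P_+).
\end{equation}
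Write $\widehat\bU=I_2\otimes\bU$. This is a Haar distributed unitary of $\cD$.

\begin{lem}\label{drift}
For $M_0\in\cM_\kappa$ and $0<r<1$,
\[
\big|\E\,\partial_r\log\Phi_r(\widehat\bU M_0)\big|\le\frac{256m^3}{N\kappa^2\sqrt{1-r^2}}.
\]
\end{lem}

\begin{proof}
For $M,M'\in\cM_{\kappa/2}$, let $\alpha',\Theta',P_+'$ be the objects attached to $M'$ by Lemma \ref{fixed}, and set
\[
Y(M,M')=\pi_\cD\big(\alpha'((1-\Theta'M)^{-1}-P_+')\big).
\]
This is holomorphic in both variables. At $M=\widehat\bU M_0$, define complex linear maps of $\cD$ into itself by
\[
\mathcal L_1W=\partial_\zeta Y((1+\zeta W)M,M)|_{\zeta=0},\qquad
\mathcal L_2W=\partial_\zeta Y(M,(1+\zeta W)M)|_{\zeta=0}.
\]
For skew-Hermitian $W$, invariance of Haar measure shows that $\E Y(e^{tW}M,e^{tW}M)$ does not depend on $t\in\R$. By complex linearity, $\E(\mathcal L_1+\mathcal L_2)=0$.

Since $W$ commutes with $\Theta$, we have $\mathcal L_1W=\pi_\cD(\alpha RW(R-1))$. The trace of the map $W\mapsto aWb$ on $M_N(\C)$ is $\Tr a\Tr b$. Applying this entry by entry in each block, and then using \eqref{dr}, gives
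\[
\operatorname{trace}\mathcal L_1=N^2\Tr_\cV\big(\alpha H(H-1)\big)=-Nr\,\partial_r\log\Phi_r(M).
\]
Consequently
\begin{equation}\label{SD}
\E\,\partial_r\log\Phi_r(M)=\frac1{Nr}\,\E\operatorname{trace}\mathcal L_2.
\end{equation}

The operators $\alpha',\Theta',P_+'$ are obtained by holomorphic functional calculus from the single matrix $H'\in\cB$ attached to $M'$. Hence $\mathcal L_2$ factors through $\cB$, and its rank is at most $4m^2$.

If $\|W\|\le1$ and $|\zeta|\le\kappa/8$, then $(1+\zeta W)M\in\cM_{\kappa/2}$, because
\[
\kappa-2|\zeta|-|\zeta|^2\ge\tfrac\kappa2(1+|\zeta|)^2.
\]
Lemma \ref{field}, with $\kappa/2$ in place of $\kappa$, and Cauchy's estimate show that $\mathcal L_2$ has norm at most $64mr/(\kappa^2\sqrt{1-r^2})$ when $\cD$ carries the operator norm. The trace of $\mathcal L_2$ is the sum of at most $4m^2$ nonzero eigenvalues, each bounded by this norm. The lemma follows from \eqref{SD}.
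\end{proof}

\subsection{Proof of Proposition \ref{key}}
We may assume that $\|D\|=1$. By continuity, after adding a small real scalar to both $Z_{12}$ and $Z_{21}$, we may also assume that $Z_{12}$ is invertible.

\smallskip\noindent\textbf{Step 1.} We express $Z-S$ through an indefinite contraction. Set
\[
\Lambda_1=\begin{bmatrix}1&0\\Z_{11}&Z_{12}\end{bmatrix},\qquad
\Lambda_2=\begin{bmatrix}Z_{21}&Z_{22}\\0&1\end{bmatrix},\qquad M=\Lambda_2\Lambda_1^{-1}.
\]
Direct calculation gives
\begin{gather*}
[\Lambda_1\xi]-[\Lambda_2\xi]=2\Im\langle Z\xi,\xi\rangle,\qquad
\|\Lambda_1\xi\|^2+\|\Lambda_2\xi\|^2=\|\xi\|^2+\|Z\xi\|^2,\\
\Lambda_1-\widehat\bU\Lambda_2=\begin{bmatrix}0&-\bU\\1&0\end{bmatrix}(Z-S).
\end{gather*}
Replace $Z$ by $Z+\zeta D$ with $|\zeta|\le\eta/2$, and call the resulting matrix $M(\zeta)$. The first two identities show that
\[
M(\zeta)\in\cM_\kappa,\qquad\kappa=\frac\eta{3(1+\|Z\|^2)}.
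\]
Since $\det\Lambda_1=\det Z_{12}$ does not depend on $\zeta$, the third identity gives
\[
\partial_\zeta\log\det(1-\widehat\bU M(\zeta))|_{\zeta=0}=\Tr D(Z-S)^{-1}.
\]

\smallskip\noindent\textbf{Step 2.} Set $g_r(\bU)=\partial_\zeta\log\Phi_r(\widehat\bU M(\zeta))|_{\zeta=0}$. Lemma \ref{drift} and Cauchy's estimate in $\zeta$ yield
\[
\int_0^1|\partial_r\E g_r|\,dr\le\frac{256\pi m^3}{N\eta\kappa^2}=:\beta.
\]
The $\kappa$-definite splittings form a compact set, so $\Theta\to1$ uniformly as $r\to1$. Therefore $g_r\to\Tr D(Z-S)^{-1}$ uniformly in $\bU$.

Now let $r\to0$ with $N$ fixed. In \eqref{dW}, the first term does not depend on $\zeta$, and the second is $O(r)$ uniformly by Lemma \ref{field} with $\alpha=1$. By Cauchy's estimate, the gradient of $g_r$ on the compact connected group $\mathrm U(N)^d$ is $O(r)$. Thus $\E g_r-g_r(1)\to0$, and
\begin{equation}\label{end}
\limsup_{r\to0}\big|\E\Tr D(Z-S)^{-1}-g_r(1)\big|\le\beta.
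\end{equation}

\smallskip\noindent\textbf{Step 3.} Replace $N,Z,D$ by $qN$, $Z\otimes I_q$, $D\otimes I_q$, and let $S_q$ be built from Haar unitaries of size $qN$. At $\bU=1$, the matrix $H$ and the splitting are unchanged. Hence $g_r(1)$ becomes $qg_r(1)$, while $\beta$ becomes $\beta/q$. Comparing the two versions of \eqref{end}, we get
\[
\Big|\E\Tr D(Z-S)^{-1}-\frac1q\E\Tr(D\otimes I_q)(Z\otimes I_q-S_q)^{-1}\Big|\le\beta(1+q^{-2}).
\]
As $q\to\infty$, the Haar unitaries and $M_N(\C)\otimes I_q$ are asymptotically free in expectation \cite{V91}, \cite[Theorem 5.4.10]{AGZ}. The singular values of $T=Z\otimes I_q-S_q$ lie in $[\eta,\|Z\|+1]$, so $T^{-1}=T^*(TT^*)^{-1}$ is approximated in norm by polynomials, uniformly in $q$. The second term therefore tends to $\Tr D(Z-S^\f)^{-1}$. Since $9\cdot256\pi<10^4$, the proposition follows.\qed

\section{Proofs of the main results}

\subsection{Polynomial models}
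We first treat linear pencils. In the next lemma, constants depend only on $m$ and $b$.

\begin{lem}\label{pencil}
Let $T=A+S$, with $A$ deterministic and Hermitian and $\|A\|\le b$. If $k$ is a positive integer and $n_+(T^\f)\le k-\frac14$, then
\[
\PP\big(n_+(T-C/\sqrt N)<k\big)>\tfrac12.
\]
\end{lem}

\begin{proof}
Define a signed measure $\sigma$ on $[-b-1,b+1]$ by
\[
\int f\,d\sigma=\E\Tr f(T)-\Tr f(T^\f).
\]
Proposition \ref{key} gives $|G_\sigma(z)|\le C/(N|\Im z|^3)$ for nonreal $z$ in any fixed bounded set.

Let $h$ be smooth and compactly supported. Put $\tilde h(x+iy)=\psi(y)\sum_{j=0}^3h^{(j)}(x)(iy)^j/j!$, where $\psi$ is a smooth cutoff equal to one near zero. Then $|\bar\partial\tilde h|\le C_h|y|^3$. For $0<\ell\le2$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{bump}
\Big|\int h(t/\ell)\,d\sigma(t)\Big|=\frac\ell\pi\Big|\iint\bar\partial\tilde h(z)\,G_\sigma(\ell z)\,dx\,dy\Big|\le\frac{C_h}{N\ell^2}.
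\end{equation}
Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set $h(t)=\chi(t)-\chi(t/2)$. Given $0<\eps\le1$, choose $q\ge0$ with $2^q\eps\in[1,2)$, and write
\[
\chi(t/\eps)=\sum_{j=0}^{q-1}h\big(t/(2^j\eps)\big)+\chi\big(t/(2^q\eps)\big).
\]
On the support of $\sigma$, the function $\chi$ in the last term can be replaced by a fixed compactly supported function. Summing \eqref{bump}, we obtain
\begin{equation}\label{upper}
\E\Tr\chi(T/\eps)\le n_+(T^\f)+\frac C{N\eps^2}\le k-\frac14+\frac C{N\eps^2}.
\end{equation}

Suppose that $\PP(n_+(T-2\eps)\ge k)\ge\frac12$. The function
\[
F=\Big(\sum_{j\le k}(2\eps-\lambda_j(T))_+^2\Big)^{1/2}
\]
is $C$-Lipschitz in the unitaries by the Hoffman--Wielandt inequality. It vanishes with probability at least $\frac12$, so $\E F^2\le C/N$. At most $F^2/\eps^2$ of the first $k$ eigenvalues are below $\eps$. Therefore
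\[
\E\Tr\chi(T/\eps)\ge k-\frac C{N\eps^2}.
\]
This contradicts \eqref{upper} when $\eps=C_1/\sqrt N$ and $C_1$ is large enough. If this $\eps$ exceeds one, then $N$ is bounded, and the lemma holds after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants now depend only on $n$ and $L$. Each $\lambda_k(X)$ is $C$-Lipschitz in the unitaries. By \eqref{conc}, estimate \eqref{one} follows from
\begin{equation}\label{median}
|\med\lambda_k(X)-\gamma(s)|\le C/\sqrt N,\qquad k-1<s<k.
\end{equation}
Estimate \eqref{all} then follows by the monotone coupling and a union bound. We prove \eqref{median} in three steps.

\smallskip\noindent\textbf{Step 1. Linearization.} Adding a scalar, and enlarging $L$ accordingly, we may assume $X\ge1$ and $X^\f\ge1$. For a word $a_0V_1a_1\cdots V_\ell a_\ell$, let $\mathbf V=\Diag(V_1,\dots,V_\ell)$, and let $\Lambda$ have superdiagonal $a_1,\dots,a_{\ell-1}$ and zeros elsewhere. The inverse $(\mathbf V^*-\Lambda)^{-1}=\sum_{j<\ell}(\mathbf V\Lambda)^j\mathbf V$ has $(1,\ell)$ entry $V_1a_1\cdots a_{\ell-1}V_\ell$. Taking direct sums over the words, we can write $Q=b(\mathbf V^*-\Lambda)^{-1}c$ with $b,c$ deterministic. Thus
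\[
X=\Gamma\Omega^{-1}\Gamma^*,\qquad\Gamma=\begin{bmatrix}b&c^*\end{bmatrix},\qquad
\Omega=\begin{bmatrix}0&\mathbf V-\Lambda^*\\\mathbf V^*-\Lambda&0\end{bmatrix}.
\]
The norms of $\Gamma,\Omega,\Omega^{-1}$ are at most $C$. After a permutation of the blocks, $\Omega$ is $S$ plus a deterministic Hermitian matrix, with $m\le C$. Since $\Omega$ is unitarily equivalent to $-\Omega$, we have $n_-(\Omega+\eps)=mN$ for $0\le\eps\le1/(2C)$. For these $\eps$, the matrix $X_\eps=\Gamma(\Omega+\eps)^{-1}\Gamma^*$ satisfies $\|X_\eps-X\|\le C'\eps$.

For $E\ge1$, set $T=E^{-1}\Gamma^*\Gamma-\Omega$. The two Schur complements of
$\left[\begin{smallmatrix}E&\Gamma\\\Gamma^*&\Omega+\eps\end{smallmatrix}\right]$
and Sylvester's law give
\begin{equation}\label{inertia}
n_+(T-\eps)=mN+n_+(X_\eps-E).
\end{equation}
The same identity holds in the free model.

\smallskip\noindent\textbf{Step 2. The middle of a quantile interval.} Let $s\le k-\frac14$ and $E=\gamma(s)\ge1$. By \eqref{inertia}, $n_+(T^\f)\le mN+k-\frac14$. Lemma \ref{pencil} applies to $T$, since $-S$ and $S$ have the same distribution. With $\eps=C/\sqrt N$, it shows that $n_+(X_\eps-E)<k$ with probability greater than $\frac12$. Hence
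\[
\med\lambda_k(X)\le\gamma(s)+C/\sqrt N.
\]
(Bounded values of $N$ are absorbed in $C$.) We also have $n_+(\gamma(s)-X^\f)\le nN-s$. The same argument, applied to $-X$ and the index $nN-k+1$, gives the opposite bound when $s\ge k-\frac34$. This proves \eqref{median} for $s\in[k-\frac34,k-\frac14]$. In particular,
\begin{equation}\label{osc}
\gamma(k-\tfrac34)-\gamma(k-\tfrac14)\le C/\sqrt N.
\end{equation}

\smallskip\noindent\textbf{Step 3. The ends of a quantile interval.} Tensoring every deterministic coefficient with $I_q$ produces a model of the same type and of size $qN$. Its free distribution is unchanged, so its quantile function is $\gamma(s/q)$. Apply \eqref{osc} to this model with the indices $qk$ and $q(k-1)+1$. We find that $\gamma$ varies by at most $C/\sqrt{qN}$ on each of the intervals
\[
\Big[k-\frac3{4q},\,k-\frac1{4q}\Big],\qquad\Big[k-1+\frac1{4q},\,k-1+\frac3{4q}\Big].
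\]
For $q=1,3,9,\dots$, these intervals cover $(k-1,k)$, and $\sum_j3^{-j/2}<\infty$. So $\gamma$ varies by at most $C/\sqrt N$ on $(k-1,k)$, and \eqref{median} follows.
\end{proof}

\subsection{The additive and multiplicative models}

\begin{proof}[Proof of Corollary \ref{three}]
Part (2) is Theorem \ref{main} after scaling.

For (1), symmetry and scaling reduce the problem to $\|B\|\le1$. Then $\lambda_k(X)$ is $2$-Lipschitz in $U$, so it suffices to prove \eqref{median} with a universal constant. Fix $s\in(k-1,k)$ and translate $A$ so that $\gamma(s)=0$. With $g=(1+A^2)^{-1/4}$, the matrix
\[
gXg=A(1+A^2)^{-1/2}+gU^*BUg
\]
is a model of type $(1,4)$, and $n_+(gX^\f g)=n_+(X^\f)\le s$. By Theorem \ref{main}, with probability greater than $\frac12$ we have $\lambda_k(gXg)\le\eps:=C/\sqrt N$. Equivalently,
\[
n_+\big(X-\eps\sqrt{1+A^2}\big)<k.
\]
Since $A^2\le2X^2+2$ and the square root is operator monotone, $\sqrt{1+A^2}\le2|X|+2$. Thus $n_+(X-2\eps|X|-2\eps)<k$, and this gives $\lambda_k(X)\le4\eps$ when $\eps\le\frac14$. If $\eps>\frac14$, we use instead that $\lambda_k(X)$ and $\gamma(s)$ are both within one of $\lambda_k(A)$. The lower bound follows by considering $-X$.

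For (3), apply \eqref{all} to the models
\[
\begin{bmatrix}0&\zeta-X\\(\zeta-X)^*&0\end{bmatrix},\qquad\zeta^N=1,
\]
and take a union bound. Every point of the circle is within $\pi/N$ of such a root of unity. So, with probability at least $1-2e^{-t^2}$, the distributions of $|\zeta-\cdot|$ under $\mu_X$ and $\mu_{X^\f}$ are within $\eps=C(\sqrt{\log N}+t)/\sqrt N$ in $W_\infty$ for every $\zeta$ on the circle.

Write $I_\delta$ for the open $\delta$-neighbourhood of $I$, and take $\delta=C'\eps$. For closed arcs $I$ of length at most $\pi$ we obtain $\mu_X(I)\le\mu_{X^\f}(I_\delta)$, and the same inequality with the measures exchanged. Taking complements extends this to all closed arcs. Summing over the components of $F_\delta$ gives $\mu_X(F)\le\mu_{X^\f}(F_\delta)$ for every set $F$ of eigenvalues. By Strassen's marriage theorem \cite{Str}, this inequality provides a coupling within distance $\delta$.
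\end{proof}

\subsection{Outliers and their eigenvectors}
By \emph{opening a gap} of radius $\delta$ at $w$ in a Hermitian matrix, we mean moving its eigenvalues in $(w-\delta,w]$ to $w-\delta$ and those in $(w,w+\delta)$ to $w+\delta$. This changes the matrix by at most $\delta$ in norm and preserves its spectral projection for $(w,\infty)$. It also preserves the limiting distribution if $[w-\delta,w+\delta]$ misses its support. A related perturbation of the spikes is used in \cite{BBCF}.

\begin{proof}[Proof of Theorem \ref{spikes}, part (1)]
Open gaps of small radius $\delta\le\eps/2$ in $A_N$ at $\omega_1(E)$ and in $B_N$ at $\omega_2(E)$. This does not change $\mathcal N_N(E)$. Let $X_N'$ be the resulting model. By Lemma \ref{gap}, Theorem \ref{main}, Remark \ref{exact} and the Borel--Cantelli lemma, almost surely for large $N$ the matrix $X_N'$ has no eigenvalue in a fixed neighbourhood of $E$, and $n_+(X_N'-E)=\mathcal N_N(E)$. Since $\|X_N-X_N'\|\le\eps$, Weyl's inequality finishes the proof.
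\end{proof}

\begin{proof}[Proof of Theorem \ref{spikes}, part (2)]
Fix $z\in\C^+$, and let $w=1+\sup_N\|B_N\|-\frac i2\Im z$. Apply Proposition \ref{key} with
\[
\bU=U_N^*,\qquad Z=(z+w-A_N)\oplus(B_N+w)^{-1},\qquad D=D_1\oplus0.
\]
The upper left block of $(Z-S)^{-1}$ is $(z-X_N)^{-1}$. By Haar invariance, its expectation commutes with every unitary that commutes with $A_N$, so it is a function of $A_N$. Testing against functions $D_1$ of $A_N$ and using subordination, we get the trace norm bound
\[
\big\|\E(z-X_N)^{-1}-(\omega_1^N(z)-A_N)^{-1}\big\|_1\le C(z)/N.
\]
This is a trace norm form of the approximate subordination of \cite{Kargin,BBCF}.

For $a\in\R$, let $\varrho_a$ be the probability measure with Cauchy transform $1/(\omega_1-a)$, and put $f_1(a)=\int f\,d\varrho_a$. Since $\omega_1^N\to\omega_1$, we have $\|\E f(X_N)-f_1(A_N)\|\to0$ for $f(t)=(z-t)^{-1}$ and for its conjugate. These functions span a dense subspace of $C_0(\R)$, so the convergence holds for all $f\in C_0(\R)$. Outside $K$, the measure $\varrho_a$ consists of atoms of mass $1/\omega_1'(\rho)$ at the solutions of $\omega_1(\rho)=a$. Thus $f_1$ is the function in the statement.

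A Lipschitz function $f$ is also Lipschitz on Hermitian matrices for the Hilbert--Schmidt norm. Hence \eqref{net} gives the first limit for Lipschitz $f$, and uniform approximation gives it in general. The second limit follows by exchanging $A_N$ and $B_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spikes}, part (3)]
Suppose first that $G(\rho)\ne0$, and take $\eps$ so small that $G$ has no zero near $\overline I$. The sets $\omega_1(\overline I)$ and $\omega_2(\overline I)$ miss the supports of $\mu$ and $\nu$, so $P_N$ and $Q_N$ have rank $o(N)$. Denote by $\Delta_N(\eps)$ the expression that is to converge to one.

\smallskip\noindent\textbf{Step A.} We show that $\limsup_N|\Delta_N(\eps)-1|=O(\eps)$. Open gaps of radius $\eps^2$ in $A_N$ at $\omega_1(\rho\pm\eps)$ and in $B_N$ at $\omega_2(\rho\pm\eps)$. This does not change $P_N$ or $Q_N$. Let $X_N'$ be the new model and $\Pi=\mathbf 1_I(X_N')$. As in part (1), almost surely for large $N$,
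\[
\rank\Pi=\mathcal N_N(\rho-\eps)-\mathcal N_N(\rho+\eps)=\rank P_N+\rank Q_N.
\]
Moreover, $\Pi=f(X_N')$ for a fixed Lipschitz function $f$ equal to one on $I$ and supported in a slightly larger interval. Part (2) gives
\[
\|\omega_1'(\rho)P_N\Pi P_N-P_N\|+\|\omega_2'(\rho)Q_NU_N\Pi U_N^*Q_N-Q_N\|\le O(\eps)+o(1).
\]
Replacing $U_N$ by $-U_N$ shows that $\E[U_Nf(X_N')]=0$. So $\|Q_NU_N\Pi P_N\|\to0$ by \eqref{net}. It follows that the map
\[
\Xi:\operatorname{ran}P_N\oplus\operatorname{ran}Q_N\to\operatorname{ran}\Pi,\qquad
\Xi(v,w)=\Pi\big(\omega_1'(\rho)^{1/2}v+\omega_2'(\rho)^{1/2}U_N^*w\big),
\]
satisfies $\|\Xi^*\Xi-1\|\le O(\eps)+o(1)$. The two spaces have the same dimension, so $\Xi\Xi^*$ satisfies the same bound. Finally,
\[
\|(1-\Pi)\xi_N\|\le\eps^{-1}\|(X_N'-\rho)\xi_N\|\le2\eps+o(1).
\]
Evaluating $\|\Xi^*\Pi\xi_N\|^2$ proves the claim.

\smallskip\noindent\textbf{Step B.} Let $0<\eps'<\eps$, and let $P_N',Q_N'$ be the projections defined with $\eps'$. Choose a real continuous function $f$ supported in $(\rho-\eps',\rho+\eps')$ with $f(\rho)=1$. Part (2), applied to $f^2$, gives
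\[
\|(P_N-P_N')f(X_N)\|\to0,\qquad\|(Q_N-Q_N')U_Nf(X_N)\|\to0.
\]
Since $f(X_N)\xi_N-\xi_N\to0$, we get $\Delta_N(\eps)-\Delta_N(\eps')\to0$. Apply Step A along a sequence $\eps'\to0$ to conclude.

If $G(\rho)=0$, assume by symmetry that $\omega_1$ has a pole at $\rho$. For small $\eps$ we have $P_N=0$, and the first and third terms of $\mathcal N_N$ change by opposite amounts across $I$. Hence $\rank\Pi=\rank Q_N$, and the same proof applies without the first summand.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $p=\lfloor N^{1/10}\rfloor$, $\theta_i=2-i/p$, and
\[
A=\Diag(\theta_1,\dots,\theta_p,0,\dots,0),\qquad B=I_{N/2}\oplus(-I_{N/2}).
\]
Let $H$ be the upper left $p\times p$ block of $U^*BU$. Since $B^2=1$, we have $(z-U^*BU)^{-1}=(z+U^*BU)/(z^2-1)$. So $z>1$ is an eigenvalue of $X$ exactly when
\[
\det\big(\Diag(d_1(z),\dots,d_p(z))-H\big)=0,\qquad d_i(z)=(z^2-1)/\theta_i-z.
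\]
The positive zero of $d_i$ is $\rho_i=(\theta_i+\sqrt{\theta_i^2+4})/2$, and $\sqrt2\le d_i'(\rho_i)\le\sqrt5$.

Realize the first $p$ columns of $U$ as $Y(Y^*Y)^{-1/2}$, where $Y$ has independent centered complex Gaussian entries of variance $1/N$. Set $\delta=pN^{-1/2}\log N$. Bernstein's inequality, applied to each entry, gives $\|Y^*Y-1\|\le\delta$ and $\|Y^*BY\|\le\delta$ with probability tending to one. On this event $H=Y^*BY+O(\delta^2)$. The variables $\xi_i=(Y^*BY)_{ii}$ are independent and symmetric. Each $N\xi_i$ is a signed sum of $N$ independent standard exponential variables.

For $|z-\rho_i|\le2\delta$ and $j\ne i$ we have $|d_j(z)|\ge c/p$. Taking a Schur complement reduces the eigenvalue equation on this interval to $d_i(z)=\xi_i+O(p\delta^2)$, and $p\delta^2=o(N^{-1/2})$. The intermediate value theorem gives a solution in each of these $p$ disjoint intervals. At most $p$ eigenvalues of $X$ exceed one, so
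\[
\lambda_i(X)=\rho_i+\xi_i/d_i'(\rho_i)+o(N^{-1/2}),\qquad\text{uniformly in }i\le p.
\]
By symmetry, $\PP(|\xi_i-a|>t)\ge\PP(\xi_i>t)$ for every real $a$. The central limit theorem now gives the first assertion. The Berry--Esseen theorem gives
\[
\PP\big(\xi_i>\tfrac14\sqrt{\log N/N}\big)\ge N^{-1/20}
\]
for large $N$. Since $pN^{-1/20}\to\infty$, independence gives the second assertion.
\end{proof}

\begin{rem}
The rates in Theorem \ref{main} are optimal over all models of bounded type. They do not give the finer scale $N^{-2/3}$ expected at a regular edge without spikes. The proof is also specific to the unitary group: for the orthogonal and symplectic groups, the trace of $\mathcal L_1$ has an additional term that is not estimated here.
\end{rem}

\end{document}
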